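\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\dd}{\partial}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\cls}{\operatorname{cls}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Po}{\operatorname{P}}
\newcommand{\agr}[1]{{#1}^{\mathsf g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
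\numberwithin{equation}{theorem}

\begin{document}
\title[Compressed Gorenstein rings via Koszul complexes]
{An elementary proof of rationality\\ for Poincar\'e series over\\
compressed Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi and \c Sega found a common denominator for the Poincar\'e series of the
finitely generated modules over a compressed Gorenstein local ring of socle
degree $s\ne3$. We give a short proof of their theorem, based on Matlis duality
and the exactness of the Koszul complex of a polynomial ring. It needs neither
the theory of Golod homomorphisms nor any earlier rationality theorem. The same
proof gives the denominator for every Gorenstein Artinian ring of embedding
dimension at least two whose defining ideal has order $t$ with $s\le 3t-4$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a commutative Noetherian local ring. The Betti numbers
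$\beta_i^R(M)=\rank_k\Tor^R_i(M,k)$ of a finitely generated $R$-module $M$ are
the coefficients of its \emph{Poincar\'e series}
$$
\Po^R_M(z)=\sum_{i\ge0}\beta_i^R(M)z^i\,.
$$
Anick \cite{Anick} discovered that this series can be transcendental, and
B\o gvad \cite{Bogvad} found Gorenstein examples with $\fm^4=0$. In contrast,
Rossi and \c Sega \cite{RS} proved rationality over a class of Gorenstein
Artinian rings that contains the generic algebras of each socle degree other
than three. Our aim is a simpler proof of their result.

Suppose that $R$ is Gorenstein and Artinian, with \emph{embedding dimension}
$e=\rank_k(\fm/\fm^2)$ and \emph{socle degree} $s=\max\{i\mid\fm^i\ne0\}$.
Choose a \emph{minimal Cohen presentation} $R=Q/I$; thus $(Q,\fn,k)$ is a regular
local ring of dimension $e$ and $I\subseteq\fn^2$. Write $\lambda$ for length and
$\agr R$ for the associated graded ring of $R$. One calls $R$ \emph{compressed}
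when
$$
\lambda(R)=\sum_{i=0}^s\varepsilon_i\,,\qquad\text{where}\quad
\varepsilon_i=\min\left\{\binom{e-1+i}{e-1},\binom{e-1+s-i}{e-1}\right\}.
$$
This is the largest length that $e$ and $s$ allow; see \cite{Iar}, \cite{RS}. Set
$$
d_R(z)=1-z\big(\Po^Q_R(z)-1\big)+z^{e+1}(1+z)\,.
$$

\begin{MainTheorem}[Rossi and \c Sega]
Assume that $R$ is compressed, $e>1$ and $2\le s\ne3$. Then
$d_R(z)\Po^R_M(z)\in\mathbb Z[z]$ for all finitely generated $R$-modules $M$,
and $d_R(z)\Po^R_k(z)=(1+z)^e$. For even $s$ one has, in addition,
$$
d_R(z)=1+z^{e+2}+(-z)^{-\frac{s-2}{2}}
\bigg((1+z)^e\sum_{i=0}^s\varepsilon_i(-z)^i-1-z^{s+e}\bigg)
$$
and $\Po^R_k(z)=\Po^{\agr R}_k(z)$.
\end{MainTheorem}

The proof in \cite{RS} builds a trivial Massey operation to show that $R$ is the
image of a hypersurface under a Golod homomorphism, and then applies a theorem of
Levin \cite[Proposition 5.18]{AKM}. Along the way it uses results of \c Sega
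\cite{Sega} on powers of the maximal ideal, the resolutions of Shamash, and
generic coordinates over an extension of $k$. The formula for even $s$ is drawn
from work of Iarrobino \cite{Iar} and Fr\"oberg \cite{Fro}.

A second proof of rationality is due to Gupta \cite{Gupta}. Using acyclic
closures, chain derivations and a characterization of Golod algebras, he obtains
a Golod homomorphism from a hypersurface whenever $R/\Soc(R)$ is a Golod ring.
A further argument applies this criterion to compressed rings. Rationality again
comes from Levin's theorem, and the denominator from \cite[Proposition 6.2]{RS},
which rests on the theorem of Avramov and Levin \cite{AL} on factoring out the
socle. Related developments appear in \cite[Remark 4.7]{Croll}, \cite{KSV} and
\cite{BCLP}.

None of these results is used here. We glue copies of the Koszul complex of $R$
into an eventually periodic complex $A$, tensor $A$ with a minimal free
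resolution of $M$, and count lengths in homology. The count yields the
denominator and the rationality together, for all $M$ at once.

The main simplification is to work with the annihilators of $\fm^{t-1}$ and
$\fm^t$, where $t$ is the order of $I$. Everything we need about them comes from
taking orthogonal complements in the Koszul complex, and holds over any
Gorenstein Artinian ring. As a result, the first assertion of the Main Theorem
requires only the inequality $s\le3t-4$; see Theorem \ref{general}. That
inequality already occurs in \cite[Theorem 3.3]{RS}, together with three
hypotheses which are verified there for compressed rings.

Several ingredients are adapted from earlier work. The complex $A$ is Tate's
\cite{Tate}, for the hypersurface chosen in \cite{RS}. Lemma \ref{koszul} is a
version of \cite[Lemmas 1.4 and 4.4]{RS}, and Lemma \ref{compressed} reproves
part of \cite[Proposition 4.2]{RS}. Duality for Koszul homology goes back to
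Avramov and Golod \cite{AG}. Its use in Lemma \ref{socle}, and the induction in
Proposition \ref{periodic}(2), follow the proof of \cite[Theorem I]{Gupta}.
Section \ref{sec:denominator} is a direct substitute for Levin's theorem in our
situation, and the idea of deducing rationality from an operator of degree two is
Gulliksen's \cite{Gu}.

Section \ref{sec:koszul} contains the facts about Koszul complexes, and Section
\ref{sec:periodic} transfers them to $A$. The common denominator is obtained in
Section \ref{sec:denominator}. Compressed rings enter only in Section
\ref{sec:compressed}, where the Main Theorem is deduced.

\section{Koszul complexes and duality}\label{sec:koszul}

From now on $R=Q/I$ is a minimal Cohen presentation of a Gorenstein Artinian
local ring with embedding dimension $e>1$ and socle degree $s$, and
$$
t=\max\{j\mid I\subseteq\fn^j\}\ge2\,.
$$
We put $\fm^j=R$ for $j\le0$. Elements of complexes are homogeneous, and $|u|$
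is the degree of $u$. The Hilbert series of a graded module $L$ with components
of finite length is $\HS_L(z)=\sum_i\lambda(L_i)z^i$.

\begin{chunk}\label{duality}
\textit{Orthogonal complements.}
Let $K^Q$ be the Koszul complex on a minimal generating set of $\fn$, and set
$K=K^Q\otimes_QR$. Then $\HS_{\HH(K)}(z)=\Po^Q_R(z)$, and
$\HH_e(K)=\Soc(R)K_e\cong k$. Multiplication $K_i\times K_{e-i}\to K_e\cong R$
is a perfect pairing. For a submodule $L\subseteq K_i$, let
$L^\perp\subseteq K_{e-i}$ be its orthogonal complement.

By Matlis duality, the functor $\Hom_R(-,R)$ is exact and preserves the length
of finitely generated modules; see \cite[\S3.2]{BH}. Hence $L^{\perp\perp}=L$,
and every ideal $J$ satisfies $\lambda(\ann J)=\lambda(R/J)$ and
$\ann(\ann J)=J$.

If $|u|+|v|=e+1$, then $uv=0$, so $(\dd u)v=\pm u(\dd v)$. For $1\le i\le e$
this gives
\begin{align}
\big(JK_i+\dd K_{i+1}\big)^\perp&=\{v\in\ann(J)K_{e-i}\mid\dd v=0\}\,,
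\label{perp1}\\
\big(\dd(\ann(J)K_{e-i+1})\big)^\perp&=\{u\in K_i\mid\dd u\in JK_{i-1}\}\,.
\label{perp2}
\end{align}
\end{chunk}

\begin{lemma}\label{koszul}
Let $1\le j\le t$.
\begin{enumerate}[\quad\rm(1)]
\item If $u\in K$ satisfies $|u|>0$ and $\dd u\in\fm^jK$, then
$u\in\fm^{j-1}K+\dd K$.
\item If $v$ is a cycle in $\ann(\fm^{j-1})K$ and $|v|<e$, then
$v\in\dd(\ann(\fm^j)K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift $u$ to $\tilde u\in K^Q$. Since $I\subseteq\fn^j$, we have
$\dd\tilde u\in\fn^jK^Q$. Suppose that $\tilde u\in\fn^pK^Q$ with $p<j-1$. Its
class modulo $\fn^{p+1}K^Q$ is a cycle of positive degree in the Koszul complex
on the variables of the polynomial ring $\agr Q$, hence a boundary there. So
subtracting a boundary moves $\tilde u$ into $\fn^{p+1}K^Q$. Repeat this until
$p=j-1$.

(2) Set $i=e-|v|$ and $L=\dd(\ann(\fm^j)K_{e-i+1})$. By \eqref{perp2} and (1),
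$L^\perp$ is contained in $\fm^{j-1}K_i+\dd K_{i+1}$. By \eqref{perp1}, $v$ is
orthogonal to this module. Thus $v\in L^{\perp\perp}=L$.
\end{proof}

Fix $h\in I\smallsetminus\fn^{t+1}$ and choose $\tilde g\in\fn^{t-1}K^Q_1$ with
$\dd\tilde g=h$. The image of $\tilde g$ in $K$ is a cycle
$g\in\fm^{t-1}K_1$.

\begin{lemma}\label{socle}
There is a cycle $w\in\ann(\fm^t)K_{e-1}$ such that $gw$ generates $\HH_e(K)$.
Moreover, $g$ is not a boundary.
\end{lemma}

\begin{proof}
Set $L=\fm^tK_1+\dd K_2$. If $g\in L$, then $\tilde g\in\fn^tK^Q_1+\dd K^Q_2$
because $I\subseteq\fn^t$, and this forces $h\in\fn^{t+1}$. Hence
$g\notin L=L^{\perp\perp}$, so $gw\ne0$ for some $w\in L^\perp$. By
\eqref{perp1}, $w$ is a cycle in $\ann(\fm^t)K_{e-1}$. The nonzero cycle $gw$
generates $\HH_e(K)\cong k$.
\end{proof}

\section{A periodic complex}\label{sec:periodic}

\begin{chunk}\label{ideals}
In this section and the next we assume $s\le3t-4$, that is, $\fm^{3t-3}=0$. Set
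$\fa=\ann(\fm^t)$ and $\fb=\ann(\fm^{t-1})$. Then
\begin{equation}\label{inclusions}
g\fb=0\,,\qquad\fm\fa\subseteq\fb\,,\qquad
\fm^{2t-2}\subseteq\fb\subseteq\fa\subseteq\fm\,.
\end{equation}
For the last inclusion, note that $\fm^t=0$ would give $R=Q/\fn^t$, whose socle
has rank at least $e>1$.
\end{chunk}

\begin{chunk}\label{A}
\textit{The complex $A$.}
Let $A=\bigoplus_{p\ge0}Ky_p$ be the free $K$-module on symbols $y_p$ of degree
$2p$. Put $y_{-1}=0$ and define
$$
\dd(uy_p)=(\dd u)y_p+gu\,y_{p-1}\qquad\text{for }u\in K\,.
$$
As $\dd g=0=g^2$, this is a complex. It has $\dd A\subseteq\fm A$ and
$\HH_0(A)=k$, and it obeys the Leibniz rule
$\dd(uv)=(\dd u)v+(-1)^{|u|}u\,\dd v$ for $u\in K$ and $v\in A$. The formula
$\chi(uy_p)=uy_{p-1}$ defines an $R$-linear chain map of degree $-2$, which fits
into an exact sequence
\begin{equation}\label{chi}
0\to K\to A\xrightarrow{\ \chi\ }A\to0\,.
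\end{equation}
\end{chunk}

Call a complex $F$ of finite free $R$-modules \emph{minimal} if
$\dd F\subseteq\fm F$ and $F_p=0$ for $p<0$. Both $A$ and $F\otimes_RK$ are made
of copies of $K$, so their elements can be split according to \emph{Koszul
degree}, meaning the degree in $K$.

\begin{lemma}\label{push}
Let $C=A$, or let $C=F\otimes_RK$ with $F$ minimal. If $c$ is a cycle of $C$
whose component of Koszul degree zero lies in $\fm C$, then
$c\in\fm^{t-1}C+\dd C$.
\end{lemma}

\begin{proof}
Write $C=\bigoplus_{p\ge0}C^p$, where $C^p$ is $Ky_p$ or $F_p\otimes_RK$. Then
$\dd=\dd'+\dd''$, where $\dd'$ is the Koszul differential of $C^p$, up to sign,
and $\dd''(C^p)\subseteq\fm C^{p-1}$. Let $c_p$ be the component of $c$ in $C^p$.

Suppose that $c_q\in\fm^{t-1}C$ for all $q>p$, as is the case for large $p$. Then
$\dd'c_p=-\dd''c_{p+1}\in\fm^tC$. Hence there is $u\in C^p$ with
$c_p-\dd'u\in\fm^{t-1}C$: use Lemma \ref{koszul}(1) if $c_p$ has positive Koszul
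degree, and the equality $\fm K_0=\dd K_1$ otherwise. The cycle $c-\dd u$ has
its components in $\fm^{t-1}C$ for all $q\ge p$, and it still satisfies the
hypothesis because $\dd C\subseteq\fm C$. Descending induction on $p$ completes
the proof.
\end{proof}

\begin{proposition}\label{periodic}
The complex $A$ has the following properties.
\begin{enumerate}[\quad\rm(1)]
\item Each class in $\HH_{>0}(A)$ is represented by a cycle in $\fm^{t-1}A$.
\item Each cycle in $\fb A$ belongs to $\dd(\fa A)$.
\item $(1-z^2)\HS_{\HH(A)}(z)=\Po^Q_R(z)-(1+z)(z+z^e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $c=\sum c_py_p$ be a cycle of positive degree. If $c_p\in K_0$, then
$p\ge1$ and $gc_p=-\dd c_{p-1}$. Since $g$ is not a boundary, $c_p\in\fm$. So
Lemma \ref{push} applies.

(2) As $g\fb=0$, a cycle in $\fb A$ is a sum of terms $vy_p$, where $v$ is a
cycle in $\fb K$. We treat such terms by induction on $p$. If $|v|=e$, then Lemma
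\ref{socle} gives $v=xgw$ with $x\in R$, and $vy_p=\dd(xw\,y_{p+1})$. If $|v|<e$,
then Lemma \ref{koszul}(2) gives $v=\dd u$ with $u\in\fa K$, and
$$
vy_p=\dd(uy_p)-gu\,y_{p-1}\,.
$$
Here $gu\in\fm\fa K\subseteq\fb K$ and $\dd(gu)=-gv=0$. The last term is
therefore zero if $p=0$, and covered by the induction hypothesis if $p>0$.

(3) The connecting map $\delta_i\colon\HH_{i-1}(A)\to\HH_i(K)$ of \eqref{chi}
sends $\cls(\sum c_py_p)$ to $\cls(gc_0)$. The images of $\delta_1$ and
$\delta_e$ have length one, by Lemma \ref{socle}: they are generated by $\cls(g)$
and $\cls(gw)$. For $1<i<e$, part (1) lets us take $c_0\in\fm^{t-1}K$. Then
$gc_0\in\fm^{2t-2}K\subseteq\fb K$, so $\delta_i=0$ by Lemma \ref{koszul}(2). The
remaining $\delta_i$ vanish for degree reasons. Now count lengths in the exact
sequences
$$
0\to\Ima\delta_i\to\HH_i(K)\to\HH_i(A)\to\HH_{i-2}(A)\to\Ima\delta_{i-1}\to0\,.
\qedhere
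$$
\end{proof}

\section{The common denominator}\label{sec:denominator}

The next result makes no assumption on the length of $R$.

\begin{theorem}\label{general}
If $s\le3t-4$, then $d_R(z)\Po^R_M(z)\in\mathbb Z[z]$ for all finitely generated
$R$-modules $M$, and $d_R(z)\Po^R_k(z)=(1+z)^e$.
\end{theorem}

Its proof needs one lemma. Below, tensor products are over $R$, the complex $F$
is a minimal free resolution of $M$, and $F_{\le n}$ and $F_{<n}$ are the
subcomplexes of $F$ concentrated in the indicated degrees.

\begin{lemma}\label{extend}
For each $f\in F_n$ and each cycle $v\in\fm^{t-1}A$, there is a cycle in
$F_{\le n}\otimes\fm A$ whose component in $F_n\otimes A$ is $f\otimes v$.
\end{lemma}

\begin{proof}
Lemma \ref{push}, applied to the cycle $\dd f\otimes1$ of $F_{<n}\otimes K$,
yields $u\in F_{<n}\otimes K$ with
$\dd(f\otimes1-u)\in F_{<n}\otimes\fm^{t-1}K$. Right multiplication by $v$ is a
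chain map $K\to\fm^{t-1}A$. Hence $c=(f\otimes1-u)v$ lies in
$F_{\le n}\otimes\fm A$, has the required component in $F_n\otimes A$, and
satisfies
$$
\dd c\in F_{<n}\otimes\fm^{2t-2}A\subseteq F_{<n}\otimes\fb A\,.
$$
Suppose that $\dd c\in F_{\le p}\otimes\fb A$ for some $p<n$. Since $\dd\dd c=0$,
the component of $\dd c$ in $F_p\otimes\fb A$ is a cycle for the differential of
$A$. By Proposition \ref{periodic}(2), it equals the corresponding component of
$\dd c'$ for some $c'\in F_p\otimes\fa A$. The rest of $\dd c'$ lies in
$F_{p-1}\otimes\fm\fa A$, so $\dd(c-c')\in F_{<p}\otimes\fb A$. Replace $c$ by
$c-c'$, which stays in $F_{\le n}\otimes\fm A$ because $\fa\subseteq\fm$. After
at most $n$ such steps, $c$ is a cycle.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{general}}]
Let $B$ be the kernel of the surjection $A\to\HH_0(A)=k$. Then $\fm A\subseteq B$
and $\HH(B)=\HH_{>0}(A)$. Set $V(z)=\HS_{\HH(B)}(z)$. Proposition
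\ref{periodic}(3) can be rewritten as
\begin{equation}\label{dV}
d_R(z)=(1-z^2)\big(1-zV(z)\big)\,.
\end{equation}

By Proposition \ref{periodic}(1) and Lemma \ref{extend}, each element of
$F_n\otimes\HH(B)$ lifts to the class of a cycle in $F_{\le n}\otimes\fm A$. The
long exact sequence for the subcomplex $F_{<n}\otimes B$ of $F_{\le n}\otimes B$
thus breaks into exact sequences
$$
0\to\HH(F_{<n}\otimes B)\to\HH(F_{\le n}\otimes B)\to F_n\otimes\HH(B)\to0\,.
$$
Induction on $n$ shows that $\HH(F\otimes B)$ has Hilbert series
$\Po^R_M(z)V(z)$ and is generated by classes of cycles in $F\otimes\fm A$.

Set $U=\HH(F\otimes A)$, and let $W\subseteq U$ be the image of
$\HH(F\otimes\fm A)$. We have just seen that $W$ is also the image of
$\HH(F\otimes B)$. Tensoring $0\to B\to A\to k\to0$ with $F$ therefore gives
exact sequences
$$
0\to W_i\to U_i\to F_i\otimes k\to\HH_{i-1}(F\otimes B)\to W_{i-1}\to0\,.
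$$
Counting lengths, we obtain
\begin{equation}\label{count}
\big(1-zV(z)\big)\Po^R_M(z)=\HS_U(z)-(1+z)\HS_W(z)\,.
\end{equation}

For $i>e$ we have $\HH_i(F\otimes K)\cong\HH_i(M\otimes K)=0$, so \eqref{chi}
shows that $\chi$ maps $U_i$ injectively into $U_{i-2}$. It maps $W_i$ into
$W_{i-2}$, because it preserves $\fm A$. Thus $\lambda(U_i)\le\lambda(U_{i-2})$
and $\lambda(W_i)\le\lambda(W_{i-2})$ for $i>e$. As lengths are nonnegative
integers, equalities hold for all large $i$. Hence $(1-z^2)\HS_U(z)$ and
$(1-z^2)\HS_W(z)$ are polynomials, and \eqref{dV} and \eqref{count} give
$d_R(z)\Po^R_M(z)\in\mathbb Z[z]$.

Finally, let $M=k$. The quasi-isomorphism $F\otimes A\to k\otimes A$ kills
$F\otimes\fm A$, so $W=0$. As $k\otimes A$ has zero differential,
$\HS_U(z)=(1+z)^e/(1-z^2)$. Now \eqref{dV} and \eqref{count} give
$d_R(z)\Po^R_k(z)=(1+z)^e$.
\end{proof}

\section{Compressed rings and the main result}\label{sec:compressed}

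We now assume that $R$ is compressed, and set $\tau=\lfloor s/2\rfloor+1$. The
two lemmas below do not use the inequality $s\le3t-4$.

\begin{lemma}\label{compressed}
The following hold.
\begin{enumerate}[\quad\rm(1)]
\item $t\ge\tau$.
\item $\ann(\fm^j)=\fm^{s+1-j}$ for $0\le j\le s+1$.
\item $\agr R$ is a compressed Gorenstein ring with the same $e$ and $s$, and its
Hilbert series is $\sum_{i=0}^s\varepsilon_iz^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $r=s+1-\tau$, so that $r\le\tau$. Since $\fm^\tau\subseteq\ann(\fm^r)$, we
have
$$
\lambda(R)\le\lambda(R/\fm^\tau)+\lambda(R/\fm^r)
\le\lambda(Q/\fn^\tau)+\lambda(Q/\fn^r)=\sum_{i=0}^s\varepsilon_i\,.
$$
Equality holds throughout, whence $I\subseteq\fn^\tau$ and
$\ann(\fm^r)=\fm^\tau$. This proves (1), and (2) for $j=r$. Lemma
\ref{koszul}(1), applied in $K_e$, says that $(\fm^i:\fm)=\fm^{i-1}$ for
$1\le i\le\tau$. As $\ann(\fm^{j+1})=(\ann(\fm^j):\fm)$, induction gives (2) for
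$j\ge r$. Taking annihilators gives it for $j\le\tau$.

By (2) and duality, $\agr R_i$ and $\agr R_{s-i}$ have the same rank. This rank
is $\varepsilon_i$ when $i<\tau$, by (1), and hence for all $i\le s$. For $i<s$,
part (2) also gives $(\fm^{i+2}:\fm)=\ann(\fm^{s-i})=\fm^{i+1}$, so $\agr R$ has
no socle in degree $i$. Its socle is thus $\agr R_s\cong k$, and (3) follows.
\end{proof}

\begin{lemma}\label{even}
If $s$ is even and $\beta_i=\beta_i^Q(R)$, then
$$
(1-z)^e\sum_{i=0}^s\varepsilon_iz^i
=1+z^{s/2}\sum_{i=1}^{e-1}\beta_i(-z)^i+(-1)^ez^{s+e}\,.
$$
\end{lemma}

\begin{proof}
Let $L^p$ be the subcomplex of $K$ with $L^p_i=\fm^{p-i}K_i$. By Lemma
\ref{compressed}(3), the coefficient of $z^p$ on the left is the Euler
characteristic of $L^p/L^{p+1}$, so it equals
\begin{equation}\label{euler}
\sum_{i=0}^e(-1)^i\big(\lambda(\HH_i(L^p))-\lambda(\HH_i(L^{p+1}))\big)\,.
\end{equation}
The module $\HH_0(L^p)$ is $k$ for $p\le0$, and zero otherwise. The module
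$\HH_e(L^p)\cong\Soc(R)\cap\fm^{p-e}$ is $k$ for $p\le s+e$, and zero otherwise.

Let $0<i<e$ and set $q=p-i$. Then $\HH_i(L^p)$ consists of the cycles in
$\fm^qK_i$ modulo $\dd(\fm^{q-1}K_{i+1})$. If $q<\tau$, then
$\HH_i(L^p)\to\HH_i(K)$ is bijective: Lemma \ref{koszul}(1) gives surjectivity
with $j=\tau$, and injectivity with $j=q$ (injectivity is clear for $q\le0$). If
$\tau\le q\le s$, then $j=s+2-q$ is at most $\tau$, because $s=2\tau-2$. Since
$\fm^q=\ann(\fm^{j-1})$ and $\fm^{q-1}=\ann(\fm^j)$, Lemma \ref{koszul}(2) gives
$\HH_i(L^p)=0$. This also holds for $q>s$, as then $L^p_i=0$.

The $i$th summand of \eqref{euler} is therefore $(-1)^i\beta_i$ for
$p=i+\tau-1=i+s/2$, and zero for all other $p$. The summands with $i=0$ and $i=e$
contribute $1$ for $p=0$ and $(-1)^e$ for $p=s+e$, respectively.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $s=2$, then $s=3\tau-4$. If $s\ge4$, then $\tau\ge3$ and
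$s\le2\tau-1\le3\tau-4$. In both cases $s\le3t-4$ by Lemma \ref{compressed}(1),
and Theorem \ref{general} gives the first assertion.

Let $s$ be even. Since $\beta_0=\beta_e=1$, we have
$d_R(z)=1+z^{e+2}-z\sum_{i=1}^{e-1}\beta_iz^i$. Replacing $z$ by $-z$ in Lemma
\ref{even} yields
$$
\sum_{i=1}^{e-1}\beta_iz^i
=(-z)^{-s/2}\bigg((1+z)^e\sum_{i=0}^s\varepsilon_i(-z)^i-1-z^{s+e}\bigg),
$$
and the stated formula for $d_R(z)$ follows. It involves only $e$ and $s$. By
Lemma \ref{compressed}(3) it applies to $\agr R$ as well, so
$\Po^{\agr R}_k(z)=(1+z)^e/d_R(z)=\Po^R_k(z)$.
\end{proof}

\begin{remark}
The Golod homomorphism of \cite[Theorem 5.1]{RS} can be read off from the proof,
for every ring in Theorem \ref{general}. Set $P=Q/(h)$. By Tate \cite{Tate}, the
construction in \ref{A}, carried out over $P$, is a minimal free resolution of
$k$. Thus $\Po^P_R(z)=1+V(z)$, and \eqref{count} for $M=k$ becomes
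$$
\Po^R_k(z)=\frac{\Po^P_k(z)}{1-z\big(\Po^P_R(z)-1\big)}\,.
$$
This equality says that $P\to R$ is Golod.
\end{remark}

\begin{remark}
The bound in Theorem \ref{general} is sharp for every $t\ge2$. The complete
intersection $R=k[x_1,x_2,x_3]/(x_1^t,x_2^t,x_3^t)$ has $s=3t-3$ and
$\Po^R_k(z)=(1+z)^3/(1-z^2)^3$, while $d_R(z)=1-3z^2-3z^3+z^5$. In the proof the
bound serves only to give $\fm^{2t-2}\subseteq\fb$. For compressed rings with
$s\ge2$, this inclusion can fail only when $s=3$, the socle degree of
B\o gvad's examples.
\end{remark}

\end{document}
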